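\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\OCT}{\textsc{Odd Cycle Transversal}}
\newcommand{\BigOh}{\mathcal{O}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Mark}{\textsc{Mark}}

\title{Compression without Matrices: Tight Cut Covers for Submodular Networks and a Combinatorial Kernel for Odd Cycle Transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\small
The \OCT{} problem (OCT) is to decide whether $k$ vertex deletions can destroy all odd cycles of a graph. Kratsch and Wahlstr\"om obtained the first polynomial kernel for it by representing a matroid as a matrix, and they asked for a properly combinatorial kernelization. Their method has recently been derandomized, but the resulting kernel still rests on linear algebra.

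We determine how far one can get without a representation. Consider hypergraphs with $k$ terminals whose hyperedges have size $k^{\BigOh(1)}$ and carry arbitrary symmetric submodular cut functions. We show that, in the worst case, $k^{\Theta(\log k/\log\log k)}$ hyperedges are necessary and sufficient to contain a minimum cut for every bipartition of the terminals. The upper bound is algorithmic. It gives a deterministic kernel for OCT of size $k^{\BigOh(\log k/\log\log k)}$ that is computed with maximum flows and shortest paths alone. The lower bound also shows that representative families of pairs, which have quadratic size in linear matroids, can have exponential size in general matroids. Our kernel is not polynomial, and the lower bound shows that submodularity alone cannot make it so.
}
\end{abstract}

\section{Introduction}

A kernelization shrinks an instance, in polynomial time, to an equivalent one whose size depends only on a parameter $k$. Most kernels come from explicit reduction rules, and the rules explain why the discarded parts do not matter. Cut problems are the main exception. For them, the standard route to a small kernel is to encode the graph as a matrix and let Gaussian elimination decide what to keep.

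\paragraph{The Odd Cycle Transversal problem.}
Reed, Smith, and Vetta~\cite{RSV} reduced OCT to minimum cut computations between subsets of a small terminal set. Kratsch and Wahlstr\"om~\cite{KW14} stored all these cut values in a random representation of a gammoid, which gave a randomized polynomial kernel. They asked for a deterministic kernel, and noted that a properly combinatorial one would be of independent interest.

The first request has been met. After a quasi-polynomial-time derandomization by Gurjar et al.~\cite{Gurjar}, Koana and Kumabe~\cite{KK} gave a deterministic kernel with $\BigOh(k^{12})$ vertices and edges, using almost multilinear representations of gammoids. For the second request, Jansen, Pilipczuk, and van Leeuwen~\cite{JPL} settled the planar case. For general graphs it is open.

\paragraph{What do the matrices provide?}
The central tool in this area is the cut-covering lemma~\cite{KW20}: in a graph with $k$ terminals, some $\BigOh(k^3)$ vertices contain a minimum cut between any two sets of terminals. The statement concerns only cuts, but the proof takes tensor products of vectors. Most structural facts about minimum cuts follow from submodularity, so it is natural to ask whether this one does too. If it does not, one would like to know what submodularity does give.

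\paragraph{Our work.}
We answer both questions. We work with \emph{submodular networks}, that is, hypergraphs in which the cost of splitting a hyperedge is an arbitrary symmetric submodular function (Section~\ref{sec:networks}). For $k\ge4$ put
\[
\gamma(k)=\log k/\log\log k ,
\]
with logarithms to base two. We prove the following.
\begin{itemize}
\item Every submodular network with $k$ terminals and hyperedges of size at most $\Delta$ has a cut cover of size $(k\Delta)^{\BigOh(\gamma(k))}$, computable in polynomial time (Theorem~\ref{thm:upper}).
\item Already for $\Delta=2k$, size $k^{\Omega(\gamma(k))}$ can be necessary. Without a bound on $\Delta$, size $2^{\Omega(k)}$ can be necessary (Theorem~\ref{thm:lower}).
\item OCT has a deterministic kernel of size $k^{\BigOh(\gamma(k))}$ that uses no algebra (Theorem~\ref{thm:oct}).
\item In general matroids of rank $k$, representative families of pairs can require size $2^{\Omega(k)}$ (Corollary~\ref{cor:rep}).
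\end{itemize}
For submodular networks we know of no earlier bound better than the trivial $k2^k$.

The third result falls short of a polynomial combinatorial kernel, and it is larger than the algebraic kernels of~\cite{KW14,KK}. The second result locates the obstacle: any polynomial bound for graphs must use a property that general submodular hyperedges lack.

The upper bound comes from listing the hyperedges along a tour of a spanning tree. A small cut breaks this list into few intervals, each lying on one side. We guess the sides of a few intervals of large rank, which lowers the rank of what remains, and recurse.

\paragraph{Related work.}
That an indispensable vertex is detected by two rank conditions, one for each side of the cut, is an idea of Kratsch and Wahlstr\"om~\cite{KW20}. They combine it with the representative families of Lov\'asz~\cite{Lovasz} and Marx~\cite{Marx}. Wahlstr\"om~\cite{W} obtained quasi-polynomial networks preserving edge multicuts by repeatedly marking a sublinear set, and we follow that outer scheme. Eiben, Sharma, and Wahlstr\"om~\cite{ESW} extended his result to vertex cuts, with a deterministic kernel of size $k^{\BigOh(\log k)}$ for \textsc{Vertex Multiway Cut}. Those papers treat cuts with many sides in graphs, whereas we treat cuts with two sides and general cost functions.

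Splitting a tree tour into few intervals is familiar from connectivity oracles~\cite{DP}, and our recursion on rank resembles an argument of Lov\'asz and Saks~\cite{LS}. Submodular hyperedges were studied for clustering by Li and Milenkovic~\cite{LM}. Kernels for matroid intersection are studied by Huang et al.~\cite{HKKT}.

\section{Preliminaries}

\subsection{Kernelization and vertex cuts}

A \emph{kernel of size $h(k)$} is a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance whose size and parameter are at most $h(k)$.

Graphs are simple and undirected. For $A,B\subseteq V(G)$, an \emph{$(A,B)$-cut} is a vertex set meeting every $A$--$B$ path, including paths with a single vertex. It may contain vertices of $A\cup B$. We write $\kappa_G(A,B)$ for the minimum size of such a cut. By Menger's theorem, this is the maximum number of vertex-disjoint $A$--$B$ paths.

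\subsection{Rank functions}

A \emph{rank function} on $W$ is a monotone submodular function $\rho\colon2^W\to\mathbb N$ with $\rho(\emptyset)=0$. It defines a matroid if also $\rho(U)\le|U|$ for all $U$. We write
\[
\rho(U\mid S)=\rho(U\cup S)-\rho(S).
\]
This quantity is nondecreasing in $U$ and nonincreasing in $S$. For a graph $G$ and $X\subseteq V(G)$, the function $S\mapsto\kappa_G(X,S)$ is the rank function of a matroid~\cite{Perfect}.

\subsection{Submodular networks}\label{sec:networks}

A \emph{submodular network} consists of a node set $V$, a set $X$ of terminals placed on nodes, and a family of hyperedges $e\subseteq V$. Each hyperedge has a submodular function $g_e\colon2^e\to\mathbb N$ with $g_e(S)=g_e(e\setminus S)$ that vanishes exactly on $\emptyset$ and $e$. A node may carry several terminals, and $S\cap X$ denotes the set of terminals on the nodes of $S$.

A set $S\subseteq V$ \emph{splits} $e$ if $g_e(S\cap e)>0$. For $A\subseteq X$ define
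\[
g(S)=\sum_e g_e(S\cap e),\qquad \cost_A(S)=g(S)+|(S\cap X)\mathbin\triangle A| .
\]
Thus a terminal can be put on the wrong side at unit cost. The function $\cost_A$ is submodular, so its minimizers are closed under union and intersection.

A set $Z$ of hyperedges is a \emph{cut cover} if, for every $A\subseteq X$, some minimizer of $\cost_A$ splits only hyperedges of $Z$. A hyperedge is \emph{essential} if, for some $A$, every minimizer of $\cost_A$ splits it. Every cut cover contains all essential hyperedges.

To \emph{contract} a hyperedge is to identify its nodes and discard the hyperedges that shrink to one node. The result is again a submodular network, and no hyperedge grows. Contracting an inessential hyperedge changes no minimum cost. Hence a cut cover of the contracted network is a cut cover of the original one.

The functions $g_e$ are given by oracles. Submodular functions can be minimized in polynomial time~\cite{Schrijver}. If every $g_e$ takes only the values $0$ and $1$, the minimizations below are ordinary hypergraph cut problems, and each is one maximum flow computation.

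\section{Covering terminal cuts without a representation}

We first prove a substitute for representative families. It applies to every rank function, provided that the sets involved respect a linear order.

\begin{definition}
Let $W$ be linearly ordered, with a rank function $\rho$. A pair $(F_1,F_2)$ of subsets of $W$ is \emph{$b$-aligned} if, among any $b$ pairwise disjoint intervals of $W$, at least one is contained in $F_1$ or in $F_2$. The pair \emph{exposes} $v\in W$ if $\rho(v\mid F_1)>0$ and $\rho(v\mid F_2)>0$.
\end{definition}

\begin{lemma}\label{lem:mark}
For $k\ge4$ and $b\ge1$ there is a number $q=(bk)^{\BigOh(\gamma(k))}$ with the following property. If $\rho(W)\le k$ and $|W|>q$, then an element that is exposed by no $b$-aligned pair can be found in deterministic polynomial time, given an oracle for $\rho$.
\end{lemma}

\begin{proof}
Set
\[
\Lambda=\lceil\log k\rceil,\quad c=4^\Lambda b,\quad P=4c^4,\quad
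t_0=2(\lfloor\log_\Lambda k\rfloor+1),\quad q=P^{2t_0+1}.
\]
Then $P=(bk)^{\BigOh(1)}$ and $t_0=\BigOh(\gamma(k))$.

\emph{The procedure.} We define $\Mark(J,S_1,S_2)$ for an interval $J$ and sets $S_1,S_2\subseteq W$. Let $r_i=\rho(J\mid S_i)$. If $r_1=0$ or $r_2=0$, return $\emptyset$. Otherwise, if $|J|=1$, return $J$.

In the remaining case, split $J$ into at most $P$ intervals of size at most $\lceil|J|/P\rceil$, called \emph{parts}. A part $H$ is \emph{heavy} for a pair $(T_1,T_2)$ if
\[
\rho(H\mid T_1)>r_1/\Lambda\quad\text{and}\quad\rho(H\mid T_2)>r_2/\Lambda .
\]
Grow $b$ binary trees, one after another, each from a root labelled $(S_1,S_2)$. At a node labelled $(T_1,T_2)$, look for a heavy part $H$ that has not yet been used in any of the trees. If there is one, use it, and give the node the children $(T_1\cup H,T_2)$ and $(T_1,T_2\cup H)$. Otherwise the node is a leaf. Return the union of $\Mark(J',T_1,T_2)$ over all parts $J'$ and all leaves $(T_1,T_2)$ of all $b$ trees.

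\emph{Correctness.} Suppose that a $b$-aligned pair $(F_1,F_2)$ exposes $v\in J$, and that $S_i\subseteq F_i$ for $i=1,2$. We show by induction on $|J|$ that $v$ is returned. We have $r_i\ge\rho(v\mid F_i)>0$, which settles the case $|J|=1$.

Now let $|J|>1$. Different trees use disjoint parts. By alignment, some tree therefore uses only parts that lie in $F_1$ or in $F_2$. Walk down that tree, always adding the part used to a side $i$ for which it lies in $F_i$. We reach a leaf with $T_1\subseteq F_1$ and $T_2\subseteq F_2$. By induction, the call for this leaf and the part containing $v$ returns $v$.

\emph{Size of the trees.} Since $H\subseteq J$,
\[
\rho(J\mid T_i\cup H)=\rho(J\mid T_i)-\rho(H\mid T_i).
\]
So each step on side $i$ lowers $\rho(J\mid T_i)$ by more than $r_i/\Lambda$, and a path from the root has fewer than $\Lambda$ steps on each side. Together the trees thus have at most $c$ leaves and use at most $c$ parts. Every part that is heavy for a leaf has been used, so each leaf has at most $c$ heavy parts.

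\emph{Size of the output.} Let $\ell(r)$ be the number of digits of $r$ in base $\Lambda$, with $\ell(0)=0$. The \emph{potential} of a call is $\ell(r_1)+\ell(r_2)$. It never increases in a recursive call, and it drops when the part is not heavy for the leaf. Hence there are at most $c^2$ recursive calls of unchanged potential, and at most $cP$ of smaller potential.

We claim that a call with $|J|\le P^h$ and potential at most $t$ has at most $(2c^2)^hP^t$ leaves in its recursion tree. This is clear for a call that does not recurse. For any other call, induction on $h$ gives the bound
\[
c^2(2c^2)^{h-1}P^t+cP\,(2c^2)^{h-1}P^{t-1}\le(2c^2)^hP^t .
\]
Let $n=|W|$ and $h=\lceil\log_Pn\rceil$, so that $(2c^2)^h=P^{h/2}\le\sqrt{nP}$. The recursion tree of $\Mark(W,\emptyset,\emptyset)$ then has at most $\sqrt n\,P^{t_0+1/2}<n$ leaves. Each leaf returns at most one element, so some element is not returned, and we output it. The recursion has depth at most $h$, and $P\le n$, so the running time is polynomial.
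\end{proof}

The next lemma connects aligned pairs to cuts.

\begin{lemma}\label{lem:expose}
Consider a submodular network with at most $k$ terminals and hyperedges of size at most $\Delta$, in which every connected component has a terminal. Let $W$ be its set of hyperedges. There are a linear order on $W$ and a rank function $\rho$ with $\rho(W)\le k$, both computable in polynomial time, such that every essential hyperedge is exposed by a $k(\Delta+2)$-aligned pair.
\end{lemma}

\begin{proof}
For $U\subseteq V$ let
\[
r(U)=\min\{g(S)+|S\cap X| : U\subseteq S\subseteq V\}.
\]
This is a rank function with $r(V)\le k$. For a set $F\subseteq W$, let $\rho(F)$ be the value of $r$ on the union of the hyperedges in $F$. Then $\rho$ is also a rank function.

In each component, take a spanning tree of the incidence graph of nodes and hyperedges, and a closed walk that traverses each tree edge twice. Concatenate these walks. There are at most $k-1$ breaks between walks, and each hyperedge occurs at most $\Delta+1$ times. Order $W$ by first occurrence.

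Let $e$ be split by every minimizer of $\cost_A$. Let $L$ be the smallest minimizer, and let $R$ be the complement of the largest. Then $L\cap R=\emptyset$, and $e$ meets both $L$ and $R$. By symmetry of $g$, the set $R$ is the smallest minimizer of $\cost_{X\setminus A}$. Let $F_1$ consist of the hyperedges disjoint from $L$, and $F_2$ of those disjoint from $R$.

\emph{The pair exposes $e$.} Take $y\in e\cap L$. Every $L'\subseteq L\setminus\{y\}$ has $\cost_A(L')>\cost_A(L)$. The terminal terms of these two costs differ by at most $|(L\setminus L')\cap X|$. Therefore
\[
g(L')+|X\setminus L'|>g(L)+|X\setminus L| .
\]
By symmetry of $g$, the minimum of the left side over all such $L'$ is $r((V\setminus L)\cup\{y\})$, and the right side is at least $r(V\setminus L)$. Thus $r(y\mid V\setminus L)>0$. All hyperedges of $F_1$ lie in $V\setminus L$, so $\rho(e\mid F_1)>0$. The same argument for $R$ gives $\rho(e\mid F_2)>0$.

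\emph{The pair is aligned.} Since $g(L)\le\cost_A(\emptyset)\le k$, the set $L$ splits at most $k$ hyperedges. An interval of $W$ determines a stretch of the concatenated walk, running from the first occurrence of its first member to the first occurrence of its last member. Disjoint intervals give disjoint stretches. At most $k(\Delta+1)+k-1$ of these stretches contain a split hyperedge or a break. Any other stretch lies entirely inside $L$ or entirely outside $L$. Its interval is then contained in $F_2$ or in $F_1$, respectively.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $k\ge4$. A submodular network with at most $k$ terminals and hyperedges of size at most $\Delta$ has a cut cover of size $(k\Delta)^{\BigOh(\gamma(k))}$. Such a cover can be computed in deterministic polynomial time.
\end{theorem}

\begin{proof}
Discard the components without terminals, as they need not be split. Let $q$ be given by Lemma~\ref{lem:mark} for $b=k(\Delta+2)$. While more than $q$ hyperedges remain, Lemmas~\ref{lem:mark} and~\ref{lem:expose} find an inessential one, and we contract it. The remaining hyperedges form a cut cover.
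\end{proof}

To apply this to vertex cuts we will regard vertices as hyperedges. This requires a bound on the degrees.

\begin{lemma}\label{lem:degree}
Let $G$ be a graph and $X\subseteq V(G)$ with $|X|\le k$. With polynomially many maximum flow computations one can find a spanning subgraph of maximum degree at most $k$ that preserves $\kappa(A,B)$ for all $A,B\subseteq X$.
\end{lemma}

\begin{proof}
Suppose that $v$ has degree more than $k$. The matroid with rank function $r_v(S)=\kappa_{G-v}(X\setminus\{v\},S)$ has rank at most $k$. So some neighbour $y$ of $v$ satisfies $r_v(y\mid N(v)\setminus\{y\})=0$. It suffices to show that the edge $e=vy$ can be deleted.

Suppose instead that $\kappa_{G-e}(A,B)<\kappa_G(A,B)$. Then no minimum $(A,B)$-cut of $G-e$ is a cut in $G$. For every such cut, one end of $e$ is therefore reachable from $A$ and the other from $B$. Fix such a cut $C$, and let $L$ be the set reachable from $A\setminus C$ in $G-e-C$. After exchanging $A$ and $B$ if necessary, $y\in L$. Then $v\notin L\cup C$, and no other neighbour of $v$ lies in $L$.

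We claim that $G[L\cup C]$ has $|C|+1$ disjoint paths from $A$ to $C\cup\{y\}$. Otherwise Menger's theorem gives a set $C'$ with $|C'|\le|C|$ that meets all such paths. In $G-e-C'$, only vertices of $L\setminus\{y\}$ are reachable from $A$. So $C'$ is a minimum $(A,B)$-cut of $G-e$ for which neither end of $e$ is reachable from $A$, a contradiction.

Put $Y=V(G)\setminus(L\cup\{v\})$ and $X_0=X\cap(Y\setminus C)$. In $G-v$, the set $C\cup X_0$ separates the terminals from $Y$, so $r_v(Y)\le|C|+|X_0|$. The paths just found, together with one-vertex paths at $X_0$, give $r_v(Y\cup\{y\})\ge|C|+1+|X_0|$. Since $N(v)\setminus\{y\}\subseteq Y$, this contradicts the choice of $y$.
\end{proof}

The following form of our result is the one needed for kernelization.

\begin{proposition}\label{prop:graph}
Let $G$ be a graph and $X\subseteq V(G)$ with $|X|\le k$, where $k\ge4$. With polynomially many maximum flow computations one can construct a graph $H$ with $X\subseteq V(H)$ and $k^{\BigOh(\gamma(k))}$ vertices such that $\kappa_H(A,B)=\kappa_G(A,B)$ for all $A,B\subseteq X$.
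\end{proposition}

\begin{proof}
By Lemma~\ref{lem:degree}, assume that $G$ has maximum degree at most $k$. Build a network whose nodes are the edges of $G$ and two terminals $x^+,x^-$ for every $x\in X$. Each vertex $v$ gives a hyperedge consisting of its incident edges, together with $v^+$ and $v^-$ if $v\in X$. Splitting a hyperedge costs $1$. Let $Z\subseteq V(G)$ be the union of $X$ and the cut cover from Theorem~\ref{thm:upper}.

We show that $Z$ contains a minimum $(A,B)$-cut. We may assume $A\cup B=X$, since the other terminals can be assigned to $A$ or $B$ according to a fixed minimum cut. Put
\[
A^*=\{x^+:x\in A\}\cup\{x^-:x\in A\setminus B\}.
\]
Given an $(A,B)$-cut $C$, let $S$ consist of $A^*$ and all edges with an end reachable from $A\setminus C$ in $G-C$. Then $S$ splits only vertices of $C$, so $\cost_{A^*}(S)\le|C|$.

Conversely, given $S$, let $C(S)$ consist of the vertices split by $S$ and those $x\in X$ for which $x^+$ or $x^-$ is on the wrong side. Then $|C(S)|\le\cost_{A^*}(S)$. Along a path avoiding $C(S)$, all nodes lie on the same side of $S$. Such a path cannot join $x\in A$ to $y\in B$, since then $x^+\in S$ and $y^-\notin S$. So $C(S)$ is an $(A,B)$-cut. A minimizer that splits only hyperedges of the cover thus gives a minimum cut inside $Z$.

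Let $H$ have vertex set $Z$, with two vertices adjacent if $G$ joins them by a path with no inner vertex in $Z$. A subset of $Z$ is an $(A,B)$-cut in $H$ exactly when it is one in $G$.
\end{proof}

\section{A combinatorial kernel for odd cycle transversal}

We recall the reduction from OCT to terminal cuts in Section~\ref{sec:rsv} and give the kernel in Section~\ref{sec:kernel}. Section~\ref{sec:lower} shows that Theorem~\ref{thm:upper} is tight.

\subsection{The Reed--Smith--Vetta reduction}\label{sec:rsv}

Let $X$ be an independent set of $G$ such that $G-X$ is bipartite, with classes $S_1$ and $S_2$. The \emph{auxiliary graph} $G'$ replaces each $x\in X$ by a vertex $x_1$ adjacent to $N(x)\cap S_2$ and a vertex $x_2$ adjacent to $N(x)\cap S_1$. For $U\subseteq X$ write $X'(U)=\{x_1,x_2:x\in U\}$, and let $X'=X'(X)$. A \emph{valid split} of $U$ is a partition $(S,T)$ of $X'(U)$ that separates $x_1$ from $x_2$ for every $x\in U$.

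\begin{lemma}[\cite{RSV}; see Lemma~1 of~\cite{KW14}]\label{lem:rsv}
The minimum size of an odd cycle transversal of $G$ is the minimum of
\[
|X\setminus U|+\kappa_{G'-X'(X\setminus U)}(S,T)
\]
over all $U\subseteq X$ and all valid splits $(S,T)$ of $U$.
\end{lemma}

For $R=X'(X\setminus U)$ we have $\kappa_{G'-R}(S,T)=\kappa_{G'}(S\cup R,T\cup R)-|R|$. So the optimum depends only on the values $\kappa_{G'}(A,B)$ for $A,B\subseteq X'$.

An initial transversal can be found by standard reweighting~\cite{BG} and region growing~\cite{GVY}. We include the argument to show that it needs only shortest paths.

\begin{lemma}\label{lem:approx}
Given an $n$-vertex graph and $k\ge1$, one can in polynomial time either conclude that it has no odd cycle transversal of size at most $k$, or find one of size $\BigOh(k\log n)$.
\end{lemma}

\begin{proof}
Start with weight $w(v)=1$ on every vertex. While some odd cycle has weight at most $w(V)/(2k)$, double the weights on it. Such a cycle is found by shortest paths in the bipartite double cover. If a transversal of size at most $k$ exists, then after $T$ doublings $2^{T/k}\le w(V)\le ne^{T/(2k)}$. So we may reject once $T>6k\ln n$.

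Otherwise put $x(v)=w(v)/w(V)+1/n$. Then $x(V)=2$, and every odd cycle has $x$-weight more than $1/(2k)$. Let $J=\lceil\log n\rceil$ and $\theta=1/(8k(J+1))$. Move all vertices with $x(v)>\theta$ into the transversal. There are at most $2/\theta$ of them.

In the remaining graph pick a vertex $u$. Let $d(v)$ be the minimum weight of a $u$--$v$ path, counting both ends, and let $B(s)=\{v:d(v)\le s\}$. For $s\le1/(4k)$ this ball is bipartite, since otherwise a shortest-path tree and one further edge would give an odd cycle of weight at most $2s$.

Since $x(B(\theta))\ge1/n$, some $j\in\{0,\dots,J\}$ satisfies
\[
x(B((2j+3)\theta))\le2x(B((2j+1)\theta)).
\]
For $s\ge\theta$, a vertex $v$ lies in $N(B(s))$ exactly when $d(v)-x(v)\le s<d(v)$. Averaging over $s\in[(2j+1)\theta,(2j+2)\theta]$ gives a radius $s\le 1/(4k)$ with $|N(B(s))|\le2x(B(s))/\theta$. Move $N(B(s))$ into the transversal, discard $B(s)$, and repeat. The balls are disjoint and pairwise nonadjacent, so we obtain a transversal of size at most $6/\theta$.
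\end{proof}

\subsection{Kernelization}\label{sec:kernel}

Given an instance $(G,k)$ with $n$ vertices, proceed as follows.
\begin{enumerate}
\item If $k\le\log n$, decide the instance by the flow-based algorithm of~\cite{RSV}. Its running time of $4^kn^{\BigOh(1)}$ is then polynomial.
\item Otherwise use Lemma~\ref{lem:approx} to reject or to find a transversal $X$ of size $\BigOh(k^2)$. Subdivide every edge inside $X$ twice, which does not change the optimum.
\item Form the auxiliary graph $G'$, and apply Proposition~\ref{prop:graph} to $G'$ and $X'$. Call the result $H$.
\item Replace every edge of $H$ by a path of length $2+j$, where $j$ is the number of its ends of the form $x_2$. Call the result $H^\circ$.
\item For each $x\in X$, identify $x_1$ and $x_2$ in $H^\circ$ into one vertex $x$. Output the resulting graph $G^*$ with parameter $k$.
\end{enumerate}

\begin{theorem}\label{thm:oct}
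\OCT{} has a deterministic kernel of size $k^{\BigOh(\log k/\log\log k)}$, computed by maximum flows, shortest paths and elementary graph operations.
\end{theorem}

\begin{proof}
The running time and the size follow from Proposition~\ref{prop:graph}, since $|X'|=\BigOh(k^2)$.

The graph $H^\circ$ is bipartite, with all vertices $x_2$ in one class and all other vertices of $H$ in the other. Moreover, $X'$ is independent in $H^\circ$. Hence $X$ is an independent odd cycle transversal of $G^*$, and $H^\circ$ is the corresponding auxiliary graph. Subdividing edges does not affect disjoint paths between terminals, so
\[
\kappa_{H^\circ}(A,B)=\kappa_H(A,B)=\kappa_{G'}(A,B)\qquad\text{for all }A,B\subseteq X'.
\]
By Lemma~\ref{lem:rsv}, the graphs $G^*$ and $G$ have the same optimum.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

We need matroids of small rank with many prescribed hyperplanes. The rank formula below resembles that of a transversal matroid, except that the minimum ranges only over small families.

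\begin{lemma}\label{lem:matroid}
Let $\mathcal H$ be a family of subsets of $\Omega$ such that any $s$ distinct members have fewer than $s$ common elements. For $J\subseteq\mathcal H$, let $H_J$ be the intersection of its members, with $H_\emptyset=\Omega$, and put
\[
f_J(Y)=3s-|J|+|Y\setminus H_J| .
\]
Then $r(Y)=\min\{\,|Y|,\ \min_{|J|\le s}f_J(Y)\,\}$ is the rank function of a matroid of rank at most $3s$.
\end{lemma}

\begin{proof}
The function is monotone and integer-valued, and $0\le r(Y)\le\min\{|Y|,3s\}$. For submodularity, counting the contribution of each element gives
\begin{align*}
|Y|+f_J(Y')&\ge f_J(Y\cup Y')+|Y\cap Y'|,\\
f_J(Y)+f_{J'}(Y')&\ge f_{J\cap J'}(Y\cup Y')+f_{J\cup J'}(Y\cap Y').
\end{align*}
This settles every case except $|J|,|J'|\le s<|J\cup J'|$. In that case $|H_{J\cup J'}|<s$ and $|J\cup J'|\le2s$. Hence $f_{J\cup J'}(Y\cap Y')\ge|Y\cap Y'|\ge r(Y\cap Y')$, as required.
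\end{proof}

From this we build a single hyperedge that acts as a switch. Its $\BigOh(\log n)$ terminals can select any one of $n$ other nodes and pull it to either side with unit force. The sides of the other nodes depend only on which node was selected.

\begin{lemma}\label{lem:switch}
For all sufficiently large $n$ there are a set $T$ of size $\BigOh(\log n)$, a number $c$, a hyperedge function $g$ on $\Omega=T\sqcup[n]$, and sets $D_{a,\delta}\subseteq\Omega$ for $a\in[n]$ and $\delta\in\{0,1\}$, with the following properties.
\begin{enumerate}
\item $a\in D_{a,1}$ and $a\notin D_{a,0}$, and the two sets agree on $[n]\setminus\{a\}$.
\item $g(D_{a,\delta})=c$ and $g(D_{a,\delta}\mathbin\triangle\{a\})=c+1$.
\item $g(S)+|(S\mathbin\triangle D_{a,\delta})\cap T|\ge c+1$ for every $S\ne D_{a,\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\lceil12\log n\rceil$ and $|T|=48s$. For each $a$, choose a uniformly random subset of $[n]\setminus\{a\}$ as the common part of $D_{a,0}$ and $D_{a,1}$ there. Choose all $2n$ sets $D_{a,\delta}\cap T$ uniformly at random. All choices are independent. Let $\mathcal H$ consist of the sets $D_{a,\delta}$ and their complements. With positive probability both of the following hold.
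\begin{itemize}
\item[(a)] Any $s$ members of $\mathcal H$ have fewer than $s$ common elements.
\item[(b)] Any two members $H,H'$ satisfy $|(H\setminus H')\cap T|\ge6s$.
\end{itemize}
For (a), any $s$ members involve at least $s/4$ values of $a$. So each element of $\Omega$ lies in all of them with probability at most $2^{1-s/4}\le2n^{-3}$, independently of the other elements. As $|\Omega|\le2n$, the failure probability is at most $(4n\cdot2n\cdot2n^{-3})^s=o(1)$. For (b), the quantity is binomial with mean at least $12s$. By the Chernoff bound it is below $6s$ with probability at most $e^{-3s/2}$, and there are fewer than $16n^2$ pairs.

Let $r$ be given by Lemma~\ref{lem:matroid}. Fix $D\in\mathcal H$, and let $S$ satisfy $|(S\mathbin\triangle D)\cap T|\le3s$. By (b), we have $|S|\ge3s$, and $|S\setminus H|\ge3s$ for every $H\in\mathcal H\setminus\{D\}$. So only $J=\emptyset$ and $J=\{D\}$ matter in the definition of $r(S)$. The same holds for the complements of $S$ and $D$. Writing $[\,\cdot\,]$ for an indicator, we get
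\begin{equation}\label{eq:rank}
r(S)=3s-[S\subseteq D],\qquad r(\Omega\setminus S)=3s-[S\supseteq D].
\end{equation}
In particular $r(\Omega)=3s$. Define $g(\emptyset)=g(\Omega)=0$, and for all other sets
\[
g(S)=r(S)+r(\Omega\setminus S)-3s+1 .
\]
This is the connectivity function of the matroid plus the indicator that $S$ splits $\Omega$. It is therefore symmetric and submodular, and it vanishes only on $\emptyset$ and $\Omega$.

Put $c=3s-1$. Equation~\eqref{eq:rank} gives property~2. It also gives property~3 when $|(S\mathbin\triangle D_{a,\delta})\cap T|\le3s$. For any other $S$, that term alone exceeds $c+1$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every sufficiently large $k$ there is a submodular network with at most $k$ terminals, hyperedges of size at most $2k$, and $k^{\Omega(\gamma(k))}$ essential hyperedges. Without a bound on the size of hyperedges, there is one with $2^{\Omega(k)}$ essential hyperedges.
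\end{theorem}

\begin{proof}
Start with four terminal nodes joined by one hyperedge that costs $1$ to split. This hyperedge is essential, as witnessed by any set $A$ of two terminals.

Given a network $\mathcal N$ with terminals $1,\dots,p$ on distinct nodes, take $n$ disjoint copies $\mathcal N_1,\dots,\mathcal N_n$. For each $j\in[p]$, add a fresh copy $T_j$ of $T$ and a hyperedge $e_j$ as in Lemma~\ref{lem:switch}. The element $a\in[n]$ of $e_j$ is the $j$th terminal node of $\mathcal N_a$. The terminals of the new network are $T_1\cup\dots\cup T_p$.

We claim that every essential hyperedge of every copy is essential in the new network. Let $e$ in $\mathcal N_a$ be essential, as witnessed by $A\subseteq[p]$, and let $\mu$ be the minimum of $\cost_A$ in $\mathcal N$. Put $\delta_j=[j\in A]$, and let $A^*$ agree with $D_{a,\delta_j}$ on each $T_j$.

For a node set $S$, let $S_a$ be its restriction to $\mathcal N_a$. By Lemma~\ref{lem:switch}, the hyperedge $e_j$ and the terminals in $T_j$ together contribute at least $c$ to $\cost_{A^*}(S)$. They contribute at least $c+1$ if $S_a$ disagrees with $A$ at terminal $j$. Therefore
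\[
\cost_{A^*}(S)\ge pc+\cost_A(S_a)\ge pc+\mu .
\]
This bound is attained. Choose a minimizer in $\mathcal N_a$ and put the new terminals on their correct sides. Put each other copy $\mathcal N_{a'}$ entirely inside $S$ if $a'\in D_{a,0}$, and entirely outside otherwise. These copies cost nothing, and the trace of $S$ on $e_j$ is $D_{a,\delta_j}$ or $D_{a,\delta_j}\mathbin\triangle\{a\}$.

It follows that every minimizer of $\cost_{A^*}$ restricts to a minimizer of $\cost_A$, and so splits $e$. This proves the claim.

After $h$ rounds there are $4|T|^h$ terminals and at least $n^h$ essential hyperedges, and the hyperedges have size at most $n+|T|$. For the first statement, take $n=k$ and the largest $h$ with $4|T|^h\le k$. As $|T|=\BigOh(\log k)$, we have $h=\Omega(\gamma(k))$. For the second, take $h=1$ and $n=2^{\Omega(k)}$.
\end{proof}

The same matroid shows that the tool behind the algebraic kernels fails without a representation. Let $\rho$ be a matroid rank function and $W$ a set of its elements. Call $W'\subseteq W$ \emph{representative} if every pair $(F_1,F_2)$ of subsets of the ground set that exposes an element of $W$ also exposes an element of $W'$. This is the usual notion of a representative family for the pairs $(v,v)$ in the direct sum of two copies of the matroid. If the matroid is linear of rank $k$, a basis of the tensors $v\otimes v$ gives a representative set of size at most $k^2$~\cite{Lovasz,Marx}.

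\begin{corollary}\label{cor:rep}
For every sufficiently large $k$ there are a matroid of rank at most $k$ and a set $W$ of $2^{\Omega(k)}$ elements such that no proper subset of $W$ is representative.
\end{corollary}

\begin{proof}
Take the matroid from the proof of Lemma~\ref{lem:switch}, which has rank $\BigOh(\log n)$, and let $W=[n]$. By~\eqref{eq:rank}, the pair $(D_{a,0},\Omega\setminus D_{a,1})$ exposes $a$. Every other element of $W$ lies in one of these two sets and so is not exposed.
\end{proof}

\section{Conclusion}

For submodular networks with hyperedges of polynomial size, the worst-case size of a cut cover is $k^{\Theta(\log k/\log\log k)}$. The polynomial bound for graphs is therefore not a consequence of submodularity. Submodularity does suffice for a deterministic kernel for \OCT{} of that quasi-polynomial size, computed without matrices.

We leave open the question of Kratsch and Wahlstr\"om in its strongest form, a combinatorial kernel of polynomial size, as well as their question about the optimal exponent. Theorem~\ref{thm:lower} indicates what a combinatorial proof has to establish. It must show that ordinary graphs cannot simulate the switch of Lemma~\ref{lem:switch}, a fact that at present we can explain only by linear algebra. It is also open whether our upper bound extends to directed graphs, where a small cut need not break any fixed order into few intervals.

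\end{document}
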